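# Species-selective self-evaporation of quantum droplets in a $^{41}$K-$^{87}$Rb mixture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve analytically the small-amplitude self-evaporation of a heteronuclear quantum droplet, for every angular momentum, in the limit of small $|\delta g|/g$. The atoms leave from a layer in the tail where the two densities unlock, and there the two-component Bogoliubov equations are exactly solvable. In a $^{41}$K-$^{87}$Rb droplet at the nominal population ratio, a mode evaporates once its single-mode frequency exceeds $0.70$ of the threshold used so far. Modes regarded as stable thus decay, by emitting Rb only. We obtain their decay rate, and the K-to-Rb yield at higher frequency, in closed form. We also determine how three-body losses move the emission thresholds.

## 1. Introduction

Petrov showed that quantum fluctuations can stabilize a collapsing Bose mixture into a self-bound droplet [1]. Such droplets have been produced with $^{39}$K [2,3] and with $^{41}$K-$^{87}$Rb [4]. He also predicted that in a window of atom numbers all their excitations lie above the particle emission threshold, so that they cool by shedding atoms. This *self-evaporation* has not yet been observed [5].

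In $^{39}$K the effect is masked by three-body losses [6]. Fort and Modugno [7] showed that $^{41}$K-$^{87}$Rb is more favorable. They simulated the monopole dynamics for two atom numbers and found that self-evaporation dominates the early evolution even with losses. Their phase diagram is taken from the *single-mode* theory [1,8], in which both species share one wave function and one threshold. Further simulations are reported in Ref. [9]. Closest to the present work, Flynn *et al.* [10] found numerically, for equal masses, that a population imbalance splits the two chemical potentials and can make the breathing mode decay. To our knowledge there is no analytic theory of the two-component emission process.

The single-mode theory rests on the high energy cost of unlocking the two densities. That cost is proportional to the density and vanishes in the tail, which every evaporating atom must cross. Here we show that for unequal masses this changes the result at leading order, however small $|\delta g|/g$ is:

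1. All single-mode frequencies are multiplied by a factor $\eta<1$, and the emission threshold is lowered by a larger amount. The self-evaporation window is therefore wider than in Refs. [1,7].
2. The modes that enter the window emit only the heavy species, at a rate proportional to a fractional power of $|\delta g|/g$, Eqs. (18) and (19).
3. At higher frequency the emission probability of each species is an elementary function without free parameters, Eq. (20).

The method is a matched asymptotic expansion for $|\delta g|/g\to0$, at fixed rescaled atom number, angular momentum and frequency, away from the thresholds themselves. We state the size of the neglected terms but do not prove error bounds. No simulations are used.

Section 2 introduces the model, and Section 3 derives the emission thresholds. Section 4 treats the dynamics, first without and then with three-body losses. Section 5 concludes, and the Appendix gives the details of the exact solution.

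## 2. Self-bound droplets

Let 1 denote the light species (K) and 2 the heavy one (Rb). With $\delta g=g_{12}+\sqrt{g_{11}g_{22}}<0$, the energy in free space is

$$
E=\int\Big[\sum_i\frac{\hbar^2}{2m_i}|\nabla\psi_i|^2+\frac12\big(\sqrt{g_{11}}\,n_1-\sqrt{g_{22}}\,n_2\big)^2+\delta g\,n_1n_2+\mathcal E_{\rm LHY}\Big]d\mathbf r ,
\tag{1}
$$

where $\mathcal E_{\rm LHY}$ is the Lee-Huang-Yang term. The saturation densities are $n_i^{(0)}=c_in^{(0)}$, with $c_1+c_2=1$ and $c_1/c_2=\gamma\equiv\sqrt{g_{22}/g_{11}}$ [1]. We introduce two mean masses and Petrov's units of time and length,

$$
\frac1{m_h}=\sum_i\frac{c_i}{m_i},\qquad \bar m=\sum_ic_im_i,\qquad \frac\hbar\tau=\frac23|\delta g|c_1c_2n^{(0)},\qquad \xi^2=\frac{\hbar\tau}{m_h}.
\tag{2}
$$

We also set $M_i=m_i/m_h$ and $\alpha_i=c_i/M_i$, so that $\alpha_1+\alpha_2=1$. In these units the fields $\phi_i=\psi_i/\sqrt{n_i^{(0)}}$ obey

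$$
i\partial_t\phi_i=\Big[-\frac{\nabla^2}{2M_i}+\frac{\sigma_iS+U_i}{c_i}\Big]\phi_i,\qquad S=\Lambda\big(|\phi_1|^2-|\phi_2|^2\big).
\tag{3}
$$

Here $\sigma_1=-\sigma_2=1$, $\Lambda=3/(2\epsilon)$, and $\epsilon=|\delta g|/\sqrt{g_{11}g_{22}}$ is the small parameter. The $U_i$ are the derivatives with respect to $|\phi_i|^2$ of

$$
U=-\tfrac32|\phi_1|^2|\phi_2|^2+\big(\lambda_1|\phi_1|^2+\lambda_2|\phi_2|^2\big)^{5/2}.
$$

The last term is the fit of Ref. [11], with $\lambda_1=1-\lambda_2=[1+\gamma(m_2/m_1)^{3/5}]^{-1}$. This fit affects only the function $S_0$ below.

For the scattering lengths of Ref. [7], $a_{11}=62a_0$ and $a_{22}=100.4a_0$, one has

$$
c_1=0.466,\quad M_1=0.718,\quad M_2=1.523,\quad \alpha_1=0.650,\quad \lambda_1=0.422 .
$$

The value $a_{12}=-82a_0$ used there gives $\epsilon=0.11$ and $\tau=1.2$ ms.

## 3. Initial state and emission thresholds

For $\Lambda\to\infty$ the pressure $S$ stays finite and enforces $\phi_1=\phi_2=\phi$. Multiplying the stationary form of Eq. (3) by $c_i$ and summing gives Petrov's equation

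$$
L\phi=0,\qquad L=-\tfrac12\nabla^2+w-\tilde\mu,\qquad w=-3\phi^2+\tfrac52\phi^3,
\tag{4}
$$

with $\tilde\mu=c_1\mu_1+c_2\mu_2$ and $\int\phi^2d\mathbf r=\tilde N$. A tilde marks single-mode quantities. The tail is $\phi\simeq Be^{-\kappa r}/r$, with $\kappa^2=2|\tilde\mu|$.

Inserting Eq. (4) back into each component equation gives

$$
S=S_\infty+S_0(r),\qquad \mu_i=\frac{\tilde\mu}{M_i}+\frac{\sigma_iS_\infty}{c_i},
\tag{5}
$$

where $S_\infty$ is a constant and

$$
S_0=\alpha_1w-U_1=-3\big(\alpha_1-\tfrac12\big)\phi^2+\tfrac52(\alpha_1-\lambda_1)\phi^3 .
$$

The locking holds while $\Lambda\phi^2\gg1$. It ends in a layer of thickness $\sim1/\kappa$ around the *unlocking radius* $r_u$, which we define by

$$
\Lambda\phi^2(r_u)=\alpha_1\alpha_2\kappa^2 .
\tag{6}
$$

Thus $2\kappa r_u\simeq\ln(1/\epsilon)$ for $\epsilon\to0$. Beyond the layer $S$ decays exponentially, provided both $\mu_i$ are negative. Integrating $S$ therefore fixes $S_\infty$:

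$$
\Lambda(\tilde N_1-\tilde N_2)=\int S_0\,d\mathbf r+S_\infty V_u\Big[1+O\Big(\frac1{\kappa r_u}\Big)\Big],
\tag{7}
$$

with $\tilde N_i=\int\phi_i^2d\mathbf r$ and $V_u=4\pi r_u^3/3$.

We call a droplet *matched* if $S_\infty=0$. In that case $S=O(\phi^2)$, so the two static profiles agree to relative order $\epsilon$ at all distances. The emission thresholds are

$$
|\mu_i|=\frac{m_h}{m_i}\,|\tilde\mu| .
\tag{8}
$$

Two tails with the same decay length correspond to different binding energies, and the heavier atom is the less bound.

The nominal ratio $N_1/N_2=\gamma$ adopted in Ref. [7] means $\tilde N_1=\tilde N_2$. Equation (7) then gives $S_\infty=O(r_u^{-3})$, so this droplet is matched for $\epsilon\to0$. For K-Rb, $S_0=-0.45\phi^2+0.57\phi^3$. In a flat-top droplet the residual $S_\infty$ is therefore negative, which lowers the Rb threshold further. At $\epsilon=0.11$ it is removed by a K excess of about 1%.

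## 4. Dynamics

We add a perturbation $u_ie^{-i\omega t}+v_i^*e^{i\omega t}$ to the stationary $\phi_i$, and set $f_i=u_i+v_i$ and $h_i=u_i-v_i$. The Bogoliubov equations are

$$
\omega f_i=L_ih_i,\qquad
\omega h_i=L_if_i+\frac{2\phi_i}{c_i}\Big[\sigma_i\,\delta S+\sum_jU_{ij}\phi_jf_j\Big].
\tag{9}
$$

Here $L_i=(-\nabla^2+\nabla^2\phi_i/\phi_i)/2M_i$ and $\delta S=\Lambda(\phi_1f_1-\phi_2f_2)$, and the $U_{ij}$ are the second derivatives of $U$. The excitation is taken weak enough that the emitted atoms do not change $S_\infty$ appreciably.

### 4.1. Oscillations of the locked core

In the locked region $f_1=f_2=f$ and $L_i=L/M_i$. Without loss of generality we write

$$
h_i=\eta M_ih+\frac{\sigma_ig}{c_i},\qquad \eta=\sqrt{m_h/\bar m}.
$$

The first equation in (9) holds for both species only if $Lg=0$. Summing the second with weights $c_i$ removes both $\delta S$ and $g$. We find

$$
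\tilde\omega f=Lh,\qquad \tilde\omega h=\Big(L+\phi\frac{dw}{d\phi}\Big)f,\qquad \omega=\eta\,\tilde\omega .
\tag{10}
$$

These are the single-mode equations, with all frequencies multiplied by $\eta$. For K-Rb, $\eta=0.933$.

The reason is that locked species share a velocity rather than a phase. The inertia is then set by $\bar m$, as for sound in a uniform mixture [12], while the quantum pressure is set by $m_h$.

We measure frequencies by $x=\tilde\omega/|\tilde\mu|$, so that the single-mode threshold is $x=1$. By Eq. (8), species $i$ of a matched droplet can be emitted when $x$ exceeds

$$
x_i=\frac1{\eta M_i}=\frac{\sqrt{\bar m\,m_h}}{m_i}.
\tag{11}
$$

Since $\sum_i\alpha_i/x_i^2=1$, unequal masses always give $x_2<1<x_1$. For K-Rb,

$$
x_{\rm Rb}=0.703,\qquad x_{\rm K}=1.492 .
$$

### 4.2. The unlocking layer

Consider a matched droplet and a partial wave $Y_{\ell m}/r$. From now on $f_i$, $h_i$, $u_i$, $v_i$ denote radial functions.

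Near $r_u$ the terms $w$ and $U_{ij}\phi_i\phi_j$ are $O(\epsilon)$, and the centrifugal term is $O(r_u^{-2})$. Up to relative order $1/\kappa r_u$ we have $\Lambda\phi^2=\alpha_1\alpha_2\kappa^2z$, with $z=e^{-2\kappa(r-r_u)}$. We define

$$
\vartheta=z\,\partial_z,\qquad D=1-4\vartheta^2,\qquad y_i=x/x_i ,
$$

and note that $\alpha_1y_1^2+\alpha_2y_2^2=x^2$. Equations (9) become

$$
y_if_i=Dh_i,\qquad y_ih_i=Df_i+4\sigma_i\alpha_j\,z\,(f_1-f_2),\qquad j\ne i .
\tag{12}
$$

The substitution

$$
f_i=-\frac{\sigma_i}{\alpha_i}D\,(D^2-y_j^2)\Psi,\qquad h_i=-\frac{\sigma_i}{\alpha_i}y_i\,(D^2-y_j^2)\Psi
\tag{13}
$$

solves the first equation identically. The second reduces, for both $i$, to

$$
(D^2-y_1^2)(D^2-y_2^2)\Psi=-4zD(D^2-x^2)\Psi .
$$

In factorized form this is

$$
\prod_{i=1}^2(\vartheta^2-p_i^2)(\vartheta^2-q_i^2)\,\Psi=z\,(\vartheta^2-\tfrac14)(\vartheta^2-p^2)(\vartheta^2-q^2)\,\Psi ,
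\tag{14}
$$

with

$$
p=\tfrac12\sqrt{1-x},\quad q=\tfrac12\sqrt{1+x},\quad p_i=\tfrac12\sqrt{1-y_i},\quad q_i=\tfrac12\sqrt{1+y_i}.
$$

Above the respective thresholds we take $p=-i\beta$ and $p_i=-i\beta_i$, with $\beta,\beta_i>0$. Then $z^p$ and $z^{p_i}$ are outgoing waves.

Outside the layer ($z\to0$) only outgoing or decaying waves are allowed. They are $z^b$ with $b\in\{p_1,q_1,p_2,q_2\}$.

Toward the core ($z\to\infty$) there are eight behaviors. By Eq. (13), $z^{\pm p}$ and $z^{\pm q}$ are the tails of the solutions of Eq. (10), and $z^{\pm1/2}$ are the tails of $g$. The remaining two vary as $e^{\pm2\sqrt z}$. Three of the eight must be absent at leading order:

- The solution $e^{2\sqrt z}$ cannot be matched to the core.
- The wave $z^q$ is evanescent and comes from the core. It reaches the layer smaller than $z^p$ by $e^{-2\kappa(q-{\rm Re}\,p)r_u}$, which vanishes as a power of $\epsilon$.
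- The term $z^{1/2}$ is small. For $\ell\ge1$ the regular solution of $Lg=0$ grows as $e^{\kappa r}$, and contains $z^{1/2}$ with relative weight $\sim e^{-2\kappa r_u}$. For $\ell=0$, atom conservation makes its weight $O(1/\kappa r_u)$, as shown in the Appendix.

These three conditions select one combination of the four outer waves. It is the Meijer $G$ function

$$
\Psi=\frac1{2\pi i}\int\hat\Psi(s)\,z^s\,ds,\qquad
\hat\Psi(s)=\frac{\Gamma(s-p)\Gamma(s+p)\Gamma(s+q)\Gamma(s+\frac12)}{\Gamma(1+q-s)\Gamma(\frac32-s)}\prod_b\frac{\Gamma(b-s)}{\Gamma(1+b+s)} .
\tag{15}
$$

The contour runs upward, with the poles of $\Gamma(b-s)$ on its right and all others on its left. Exponential couplings are a known source of solvable models in collision theory [13,14], and our use of $G$ functions follows Ref. [14].

On the core side the locked wave is proportional to $z^p+\varrho\,z^{-p}$. The residues at $s=\pm p$ give

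$$
\varrho=\frac{\Gamma(-2p)}{\Gamma(2p)}\,\frac{J(p_1)J(q_1)J(p_2)J(q_2)}{J(q)J(\frac12)},\qquad
J(b)=\frac{\Gamma(b+p)\Gamma(1+b+p)}{\Gamma(b-p)\Gamma(1+b-p)} .
\tag{16}
$$

For $0<x<x_2$ this amplitude is real and finite. The layer then binds no mode of its own, and the modes of Eq. (10) remain undamped.

### 4.3. Evaporation rates and emitted species

Equations (9) give a continuity equation for the number of quanta $\sum_ic_i\int(|u_i|^2-|v_i|^2)\,dr$. The radial current is

$$
\mathcal J=\sum_i\alpha_i\,{\rm Im}\big(u_i^*\partial_ru_i+v_i^*\partial_rv_i\big).
\tag{17}
$$

For a locked wave with $h=f$ it reduces to ${\rm Im}(f^*\partial_rf)$. Far from the droplet its two terms are the fluxes of K and Rb atoms.

**Modes with $x_2<x<1$.** These are bound in the single-mode theory. We normalize such a mode by $\int fh\,dr=1$, so that it holds $1/\eta$ quanta, and write its tail as $f\simeq Ae^{-2\kappa pr}$.

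Near the layer $f=F(z^p+\varrho z^{-p})$, with $F=Ae^{-2\kappa pr_u}$. The returning wave changes the mode in the core only at order $F^2$. The current is $\mathcal J=4\kappa pF^2\,{\rm Im}\,\varrho$. Dividing by the number of quanta and using Eq. (6), we obtain the energy decay rate in units of $1/\tau$:

$$
\mathcal W=\eta\,\kappa A^2\left(\frac{2\alpha_1\alpha_2\kappa^2r_u^2}{3B^2}\,\epsilon\right)^{\sqrt{1-x}}\mathcal G(x).
\tag{18}
$$

The constants $A$ and $B$ belong to the single-mode theory. The function $\mathcal G=4p\,{\rm Im}\,\varrho$ is evaluated in the Appendix:

$$
\mathcal G(x)=\frac{\sinh2\pi\beta_2}{\pi}\left|\frac{\Gamma(p+i\beta_2)\Gamma(1+p+i\beta_2)}{\Gamma(2p)}\right|^2\frac{J(p_1)J(q_1)J(q_2)}{J(q)J(\frac12)} .
\tag{19}
$$

Each argument of $J$ in Eq. (19) is real and larger than $p$, so $\mathcal G>0$. Hence *every* mode in this interval decays, whatever its angular momentum, and it emits only the heavy species.

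For K-Rb the exponent $\sqrt{1-x}$ is below $0.55$, and for example $\mathcal G(0.85)=0.28$. At $\epsilon\simeq0.1$ the small parameter therefore suppresses the decay only weakly.

**Excitations with $x>1$.** The locked wave now propagates to the layer. There a quantum is reflected with probability $\mathcal R=|\varrho|^2$, or leaves as an atom of species $i$ with probability $P_i$. Let

$$
t=\tanh\Big(\frac\pi2\sqrt{x-1}\Big),\qquad t_i=\tanh\Big(\frac\pi2\sqrt{x/x_i-1}\Big),
$$

with $t_1=0$ for $x<x_1$. The moduli of the Gamma functions are elementary (see the Appendix), and we find

$$
\mathcal R=\Big(\frac{t-t_1}{t+t_1}\Big)^2\Big(\frac{t_2-t}{t_2+t}\Big)^2,\qquad
P_i=\frac{4tt_i}{(t+t_i)^2}\,\frac{t_2+t_1}{t_2-t_1}\,\frac{|t_j-t|}{t_j+t}.
\tag{20}
$$

Repeated reflections rescale $P_1$ and $P_2$ by the same factor. The ratio of emitted atoms at a given frequency is therefore

$$
\frac{P_{\rm K}}{P_{\rm Rb}}=\frac{t_1\,(t_2^2-t^2)}{t_2\,(t^2-t_1^2)} .
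\tag{21}
$$

It depends only on $x$, the mass ratio and $\gamma$. It is independent of $\ell$ and of the way the core was excited.

There are two checks on Eq. (20). The three probabilities add up to one identically. For $m_1\to m_2$ one finds $\mathcal R\to0$ and $P_1/P_2\to c_1/c_2$, which is the single-mode result.

For K-Rb the single-mode theory gives a K fraction of 47% among the emitted atoms at every frequency. Equation (21) gives none up to $x=1.49$, and 20%, 21% and 19% at $x=2$, 3 and 5.

**Accuracy.** The prefactor in Eq. (18) and the probabilities (20) have corrections of relative order $1/\kappa r_u$. At $\epsilon\simeq0.1$ one has $\kappa r_u\approx5$ to $10$. The monopole prefactor can then change by a factor of about two (see the Appendix). The exponent is unaffected.

**Other compositions.** For $S_\infty\ne0$, with both $\mu_i<0$, the thresholds follow from Eq. (5). The rescaling $\phi_i\to\Lambda^{-1/2}\phi_i$ still removes $\epsilon$ from the layer equations, and Eq. (10) is unchanged. Equation (18) therefore keeps its form and its exponent. The factor $\mathcal G$ becomes a function of $x$ and $S_\infty/|\tilde\mu|$, still independent of $\epsilon$, $\tilde N$ and $\ell$. We have not found it in closed form for $S_\infty\neq0$.

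### 4.4. The self-evaporation window

A mode of a matched K-Rb droplet is stable only if

$$
\tilde\omega<0.703\,|\tilde\mu| ,
\tag{22}
$$

which replaces the condition $\tilde\omega<|\tilde\mu|$ of Refs. [1,7]. All three single-mode boundaries move outward. The one at $\tilde N=20.1$ moves toward the critical number $18.65$, while those at $94.2$ (quadrupole) and $933.7$ (monopole) move up.

The size of the shift can be estimated with the liquid-drop expressions

$$
|\tilde\mu|\simeq\frac12-\frac{2\tilde\sigma}{\tilde R},\qquad \tilde\omega_2\simeq\sqrt{\frac{8\tilde\sigma}{\tilde R^3}},\qquad \tilde\omega_0\simeq\frac{\sqrt3\,\pi}{2\tilde R},
$$

where $\tilde N=4\pi\tilde R^3/3$ and $\tilde\sigma=3(1+\sqrt3)/35$ is the surface tension [1]. The mode becomes stable at the following values of $\tilde N$.

| Mode | Numerical, $x=1$ [1,7] | Liquid drop, $x=1$ | Liquid drop, $x=0.703$ |
|---|---|---|---|
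| Quadrupole | 94.2 | 76 | $1.3\times10^2$ |
| Monopole | 933.7 | $1.1\times10^3$ | $2.7\times10^3$ |

The estimate reproduces the known boundaries within 20%. It indicates that the two upper boundaries grow by factors of about 1.7 and 2.5.

### 4.5. Effect of three-body losses

The dominant K-Rb-Rb recombination gives $\dot n_2=2\dot n_1=-2K_3n_1n_2^2$ [4,7]. The relative density equilibrates faster than the droplet oscillates, by a factor $\sim\sqrt\Lambda$. We can therefore differentiate Eq. (7), which gives, in physical time,

$$
\dot S_\infty=\Lambda K_3n_1^{(0)}n_2^{(0)}\Big(2-\frac1\gamma\Big)\frac{\int\phi^6d\mathbf r}{V_u}.
\tag{23}
$$

This is positive for K-Rb. By Eq. (5), losses raise the Rb threshold and lower the K one. Starting from a matched droplet, the K threshold extrapolates to zero at

$$
t_{\rm K}=\frac{\alpha_1|\tilde\mu|}{\dot S_\infty}\simeq4.3\,\tau\,\frac{|\tilde\mu|\,V_u}{\int\phi^6d\mathbf r},
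\tag{24}
$$

where we used $K_3=7\times10^{-41}$ m$^6$/s. The coefficient does not depend on $a_{12}$, because $\Lambda\,n^{(0)2}\tau\propto\epsilon^{-1}\epsilon^{4}\epsilon^{-3}$.

At $a_{12}=-82a_0$ one has $r_u-\tilde R\approx\frac12\ln(\Lambda/\alpha_1\alpha_2)\approx2$. A flat-top droplet with $\tilde N=200$ then has $t_{\rm K}\approx7$ ms. This is comparable to the initial stage of about 15 ms found in Ref. [7], and far shorter than the droplet lifetime.

Two consequences follow. First, losses by themselves expel only K, so the Rb emitted by a surviving droplet is a signature of self-evaporation. Second, after $t_{\rm K}$ every mode of a droplet of any size lies in the K continuum. The Rb threshold is then $|\tilde\mu|/c_2$, so modes with $x<1/(\eta c_2)=2.0$ emit K only.

The stationary formulas of Section 4.3 apply in the presence of losses when $\omega t_{\rm K}\gg1$. This holds for $\epsilon\to0$, but only through the logarithmic growth of $V_u$. In the example above $\omega t_{\rm K}\approx2$. For those parameters our results give the sequence of regimes and their time scale, rather than quantitative rates.

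## 5. Conclusions

We have given an analytic two-component theory of the self-evaporation of heteronuclear droplets, for all angular momenta. The single-mode description does not become exact as $|\delta g|/g\to0$. The frequencies are rescaled by $\sqrt{m_h/\bar m}$, and the threshold splits in inverse proportion to the atomic masses.

For $^{41}$K-$^{87}$Rb at the nominal ratio, this extends self-evaporation to all modes above 0.70 of the single-mode threshold. The decay rates and the composition of the emitted gas are given by Eqs. (18)–(21). Three-body losses move the thresholds on the time scale (24). Species-resolved imaging of the first atoms to leave a weakly excited, nearly matched droplet should find them to be mostly Rb, which would separate self-evaporation from the loss-driven flow of K.

## Appendix. Solution of the layer equation

**The integral representation.** Write Eq. (14) as $P(\vartheta)\Psi=zQ(\vartheta)\Psi$. The relation $\Gamma(a+1)=a\Gamma(a)$ gives

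$$
P(s)\hat\Psi(s)=Q(s-1)\hat\Psi(s-1).
$$

The zeros of $Q$ cancel the poles at $s=\pm p$, $-q$ and $-\frac12$. The contour can thus be shifted by one unit, and Eq. (15) solves Eq. (14).

The integrand decays as $e^{-\pi|{\rm Im}\,s|}$, up to powers. Moving the contour to the right yields only the outer waves $z^{b+n}$, with $n=0,1,\dots$. Moving it to the left yields only $z^{\pm p-n}$, $z^{-q-n}$ and $z^{-1/2-n}$. All boundary conditions are therefore satisfied.

The coefficients of $z^{\pm p}$ and $z^{p_i}$ are

$$
C_\pm=\frac{\Gamma(\pm2p)\Gamma(q\pm p)\Gamma(\frac12\pm p)}{\Gamma(1+q\mp p)\Gamma(\frac32\mp p)}\prod_b\frac{\Gamma(b\mp p)}{\Gamma(1+b\pm p)},
$$

$$
R_i=\frac{\Gamma(p_i-p)\Gamma(p_i+p)\Gamma(q+p_i)\Gamma(\frac12+p_i)}{\Gamma(1+q-p_i)\Gamma(\frac32-p_i)}\,\frac{\prod_{b\ne p_i}\Gamma(b-p_i)}{\prod_b\Gamma(1+b+p_i)} .
$$

The ratio $C_-/C_+$ is Eq. (16).

**Decay rate.** For $x_2<x<1$ the only complex factor in Eq. (16) is $J(p_2)$. The reflection formula for $\Gamma$ gives

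$$
J(p_2)=-\frac{\sin^2\pi(p+i\beta_2)}{\pi^2}\,\big|\Gamma(p+i\beta_2)\Gamma(1+p+i\beta_2)\big|^2,\qquad
\frac{\Gamma(-2p)}{\Gamma(2p)}=-\frac{\pi}{2p\,\Gamma(2p)^2\sin2\pi p}.
$$

Since ${\rm Im}\sin^2\pi(p+i\beta_2)=\frac12\sin2\pi p\,\sinh2\pi\beta_2$, Eq. (19) follows.

**Probabilities.** For real $a$ and $k$ we use

$$
|\Gamma(ik)|^2=\frac{\pi}{k\sinh\pi k},\qquad \left|\frac{\Gamma(a+ik)}{\Gamma(1+a-ik)}\right|^2=\frac1{a^2+k^2}.
$$

For $x>1$ one has $|J(b)|=1$ for real $b$, and $|J(p_i)|=|t_i-t|/(t_i+t)$ for an open channel. This gives $\mathcal R$. If $x<x_1$, current conservation gives $P_2=1-\mathcal R$.

For $x>x_1$, let $Y=y_2^2-y_1^2$, so that $|y_i^2-x^2|=\alpha_jY$. By Eq. (13), $\Psi=z^p$ corresponds to $f=xYz^p$, and $\Psi=z^{p_i}$ corresponds to $u_i=y_iYz^{p_i}/\alpha_i$ alone. Equation (17) then gives

$$
P_i=\frac{\beta_iy_i^2|R_i|^2/\alpha_i}{\beta x^2|C_+|^2}.
$$

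With $\mathcal C=1024\pi/(\alpha_1\alpha_2Y^2)$, the denominator and numerator are

$$
\beta x^2|C_+|^2=\frac{\mathcal C}{\sinh2\pi\beta}\prod_{k=1}^2\frac{\sinh\pi(\beta_k+\beta)}{\sinh\pi|\beta_k-\beta|},
$$

$$
\frac{\beta_iy_i^2|R_i|^2}{\alpha_i}=\mathcal C\,\frac{\sinh\pi(\beta_2+\beta_1)}{\sinh\pi(\beta_2-\beta_1)}\,\frac{\sinh2\pi\beta_i}{\sinh\pi|\beta_i-\beta|\,\sinh\pi(\beta_i+\beta)} .
$$

Their ratio is Eq. (20). Both $P_1+P_2$ and $1-\mathcal R$ equal

$$
\frac{4t(t_1+t_2)(t^2+t_1t_2)}{(t+t_1)^2(t+t_2)^2},
$$

which confirms current conservation.

**The monopole boundary condition.** For $\ell=0$ the regular solution of $Lg=0$, as a three-dimensional function, is $g=g_0\phi$. This is a uniform oscillation of the relative phase. By Eq. (9) it carries a uniform $\delta S=\omega g_0/2$, and the corresponding atoms must flow through the layer.

The difference of the two continuity equations in (9) gives, for this contribution,

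$$
\nabla\cdot\Big(\phi^2\nabla\frac g\phi\Big)=-\frac{\eta^2c_1c_2M_1M_2\,\omega^2}{\Lambda}\,g_0 .
$$

Integrating from the center to the layer, we find to leading order in $\kappa r_u$

$$
g\propto z^{1/2}-\tfrac23\kappa r_u\,c\,z^{-1/2},\qquad c=\frac{y_1^2y_2^2}{16x^2}.
$$

To impose this condition, multiply $\hat\Psi(s)$ by the periodic factor $1+\zeta\tan\pi s$, and keep the new pole at $s=\frac12$ on the left of the contour. The result still solves Eq. (14) with the same outer waves.

The new pole contributes $-(\zeta/\pi)\hat\Psi(\frac12)z^{1/2}$. The pole at $s=-\frac12$ contributes $c\,\hat\Psi(\frac12)z^{-1/2}[1+O(\zeta)]$, because $P(\frac12)/Q'(-\frac12)=c$. Matching gives

$$
\zeta\simeq\frac{3\pi}{2\kappa r_u},
$$

which vanishes for $\epsilon\to0$, as assumed in Section 4.2.

This correction multiplies $\varrho$ by $(1-\zeta\tan\pi p)/(1+\zeta\tan\pi p)$, which is about $1/2$ for $x=0.85$ and $\kappa r_u=10$. It changes the probabilities (20) only at order $\zeta^2$.

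## References

1. D. S. Petrov, Phys. Rev. Lett. **115**, 155302 (2015).
2. C. R. Cabrera *et al.*, Science **359**, 301 (2018).
3. G. Semeghini *et al.*, Phys. Rev. Lett. **120**, 235301 (2018).
4. C. D'Errico *et al.*, Phys. Rev. Research **1**, 033155 (2019).
5. S. Hirthe and L. Tarruell, arXiv:2603.17745.
6. G. Ferioli *et al.*, Phys. Rev. Research **2**, 013269 (2020).
7. C. Fort and M. Modugno, arXiv:2012.10347.
8. H. Hu and X.-J. Liu, arXiv:2008.04629.
9. J. E. Alba-Arroyo, S. F. Caballero-Benitez and R. Jáuregui, arXiv:2202.05939.
10. T. A. Flynn, L. Parisi, T. P. Billam and N. G. Parker, arXiv:2209.04318.
11. F. Minardi *et al.*, Phys. Rev. A **100**, 063636 (2019).
12. D. M. Larsen, Ann. Phys. (N.Y.) **24**, 89 (1963).
13. Yu. N. Demkov, Sov. Phys. JETP **18**, 138 (1964).
14. V. I. Osherov and A. I. Voronin, Phys. Rev. A **49**, 265 (1994).
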